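\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathbb T}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Equivalence of ensembles across a phase transition]{Equivalence of the grand canonical ensemble and the canonical ensemble across a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If correlations decay, the grand canonical ensemble (gce) and the canonical ensemble (ce) on $N$ sites agree on local observables up to order $1/N$. We determine the error at a first-order phase transition. For the Ising model on the $d$-dimensional torus, in every dimension $d\ge2$ and at every temperature below the critical one, the error is $O(N^{-1/(d+1)})$ uniformly in the mean spin, and this order is attained. Correlations agree at all distances that are small compared to the side of the torus. The proof rests on an approximate Gibbs property of the ce with a random external field, which needs no decay of correlations. We prove such a property also for unbounded spins with strong interaction, and we show that the rate $1/N$ fails at the critical point.
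\end{abstract}

\maketitle

\section{Introduction}

The total spin of a lattice system can be controlled in two ways. In the grand canonical ensemble (gce) $\mu^\sigma$ it is coupled to an external field $\sigma$. In the canonical ensemble (ce) $\mu_m$ the mean spin is fixed to be $m$. One matches the two by choosing $\sigma$ so that the gce has mean spin $m$. The ensembles are equivalent on the level of observables if local functions have nearly the same expectation under both, and on the level of correlations if the same holds for covariances. This article is about the size of the error in a system with $N$ sites.

In the absence of phase transitions the answer is known. Dobrushin and Tirozzi \cite{DT} derived equivalence from a local central limit theorem. Cancrini and Martinelli \cite{CM} obtained the optimal rate $1/N$ for discrete spins under a mixing condition. Kwon, Lee and Menz \cite{KLM} obtained it for unbounded spins on the one-dimensional lattice with strong finite-range interaction. Cancrini and Olla \cite{CO} treated fluctuations of extensive observables. These arguments need the total spin to have Gaussian fluctuations of size $\sqrt N$ under the gce.

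At a first-order transition this picture breaks down. Consider the Ising model on a torus of side $L$ below the critical temperature, with spontaneous magnetization $m^*$. For $|m|<m^*$, a sample of the gce is in one of the two phases throughout the torus. A sample of the ce contains both phases, and the event that defines the ce has probability of order $e^{-cL^{d-1}}$. The qualitative theory \cite{AGL,Ge,DSZ,LPS} still identifies the limit points of the ce as Gibbs measures. With the classification of \cite{Bo06}, it follows that both ensembles converge locally to the same mixture of the two phases. To our knowledge, the rate was not known in any dimension $d\geq2$.

Our main results, Theorem~\ref{t_upper} and Theorem~\ref{t_lower}, show that the worst error over all mean spins is exactly of order
\[
N^{-\frac1{d+1}} .
\]
This holds for all $d\ge2$ and all temperatures below the critical one. We also show that the rate $1/N$ fails at the critical point (Theorem~\ref{t_critical}). For the Hamiltonians of \cite{KLM} in dimension $d\ge2$, where phase transitions are not excluded, we show that the marginals of the ce are mixtures of finite-volume gce's up to an error of order $1/N$ (Theorem~\ref{t_unbounded}).

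The exponent has a simple heuristic explanation. Let the total spin lie below $Nm^*$ by $k$. The ce can spread this deficit over the volume at cost $k^2/N$, or collect it in a droplet at cost $k^{(d-1)/d}$. Spreading is cheaper up to $k\sim N^{d/(d+1)}$. At that point the ce looks like a supersaturated plus phase in a field of order $-N^{-1/(d+1)}$, which has no counterpart in the gce. This scale is well known in the theory of droplets. In the plane it was analyzed by Dobrushin and Shlosman \cite{DS}, Ioffe and Schonmann \cite{IS}, and Biskup, Chayes and Koteck\'y \cite{BCK03,BCK04}, building on \cite{DKS}. See \cite{BCK02} for the general prediction and \cite{Bo99,CP} for macroscopic droplets in $d\ge3$. Those works concern the probability and the geometry of phase separation, and the resulting shift of the pressure. We need local expectations for all $m$ at once, and we use neither the Wulff construction nor the surface tension.

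The proof has three parts. First, we attach to every configuration an empirical field $\lambda$, in the spirit of Widom's insertion method \cite{Wi}. The ce satisfies the Gibbs equations with field $\lambda$ up to an error of order $1/N$, at any temperature. This is a quantitative form of Georgii's description of canonical Gibbs measures \cite{Ge}, and an interacting analogue of the finite de Finetti theorems of \cite{DF}. Second, Pisztora's coarse graining \cite{Pi} and the mixing theorem of Duminil-Copin, Goswami and Raoufi \cite{DGR} show that all but a small fraction of the sites see a pure phase. Phase labels of this kind go back to \cite{Pi,BIV}. The third part is the bound $|\lambda|\lesssim N^{-1/(d+1)}$ in the coexistence region. Isoperimetry produces a cube of each phase with side $N^{1/(d+1)}$. If the field were larger, one could flip one of these cubes, restore the total spin by scattered single flips, and gain more weight than the surface of the cube costs.

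The following questions remain open.
\begin{itemize}
\item What is the rate at the critical point? Scaling suggests $N^{-1/2}$ for $d=2$.
\item Is the error of order $1/L$ for fixed $m\in(-m^*,m^*)$? Our lower bound concerns mean spins close to $m^*$.
\item Do Theorem~\ref{t_upper} and Theorem~\ref{t_lower} hold for unbounded spins, for instance in the $\varphi^4$ model? We prove them only for Ising spins.
\end{itemize}

Section~\ref{s_setting} contains the setting and the results, and Section~\ref{s_aux} the auxiliary lemmas. The theorems on the Ising model are proved in Section~\ref{s_proofs}, using two propositions that are proved in Section~\ref{s_field} and Section~\ref{s_coarse}. Section~\ref{s_unbounded} treats unbounded spins.

\section*{Conventions and Notation}

\begin{itemize}
\item Constants $0<c,C<\infty$ may change from line to line. They depend only on the dimension and the interaction, never on $N$ or $m$. The symbols $\lesssim$, $\sim$ and $O(\cdot)$ refer to such constants. We always assume that $N$ is large enough.
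\item $\nu(f)$ is the expectation of $f$ under $\nu$. We write $\|\nu-\nu'\|_A$ for the total variation distance of the marginals on $A$.
\item Distances are taken in the maximum norm. $B_\rho(i)$ is the box of radius $\rho$ around $i$, and $B_\rho=B_\rho(0)$. The set of outer neighbors of $U$ is $\partial U$.
\item $S_Q(x)=\sum_{i\in Q}x_i$, and $S$ is the sum over all sites.
\item For a function $s$ with values $\pm1$, $|\partial s|$ is the number of edges whose endpoints have different values.
\end{itemize}

\section{Setting and main results}\label{s_setting}

Let $d\ge2$, $\T=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. For $\beta>0$ and $x\in\{-1,1\}^\T$ put $w(x)=\exp(\beta\sum_{\{i,j\}}x_ix_j)$, where the sum runs over the edges. An integer $n$ is \emph{admissible} if $|n|<N$ and $n\equiv N$ modulo $2$. We only consider mean spins $m$ for which $Nm$ is admissible.

\begin{definition}[The two ensembles]
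The gce and the ce are
\[
\mu^\sigma(x)=\frac{w(x)e^{\sigma S(x)}}{Z^\sigma},\qquad \mu_m=\mu^\sigma(\,\cdot\mid S=Nm).
\]
The ce does not depend on $\sigma$. The function $\mm(\sigma)=\mu^\sigma(x_0)$ is strictly increasing, and $\sigma(m)$ denotes its inverse. For $U\subset\T$ we write $\gamma^\sigma_U(\cdot\mid x)$ for the conditional law of the spins in $U$ under $\mu^\sigma$, given the spins of $x$ outside $U$.
\end{definition}

Let $\beta_c$ be the critical inverse temperature. Let $\mu^\pm$ be the plus and minus states on $\mathbb Z^d$ in zero field, and let $m^*=\mu^+(x_0)$. A subset of $\T$ with diameter at most $L/10$ is identified with a subset of $\mathbb Z^d$.

\begin{theorem}[Equivalence of the ce and the gce below the critical temperature]\label{t_upper}
Let $d\ge2$ and $\beta>\beta_c$. For all $m$ and all $A\subset\T$ with $|A|\le N^{1/4}$,
\begin{equation}\label{e_main}
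\|\mu_m-\mu^{\sigma(m)}\|_A\le C|A|\Big(N^{-\frac1{d+1}}+\frac{\diam A}{L}\Big).
\end{equation}
If $|m|\le m^*$ and $\diam A\le L/10$, the same bound holds for the distance of either ensemble to $p\mu^++(1-p)\mu^-$, where $p=\frac12(1+m/m^*)$.
\end{theorem}

For $d\ge3$ the restriction on $|A|$ can be dropped, because the bound is trivial for larger sets. The exponent cannot be improved at any subcritical temperature.

\begin{theorem}[Optimality of the rate]\label{t_lower}
Let $d\ge2$ and $\beta>\beta_c$. For every large $N$ there is an $m$ with $|m-m^*|\le CN^{-1/(d+1)}$ and
\[
\|\mu_m-\mu^{\sigma(m)}\|_{B_1}\ge cN^{-\frac1{d+1}} .
\]
\end{theorem}

Applying Theorem~\ref{t_upper} to $f$, $g$ and $fg$ gives the equivalence of correlations.

\begin{corollary}[Equivalence on the level of correlations]
Let $\beta>\beta_c$, and suppose that $A=\supp f\cup\supp g$ has at most $N^{1/4}$ sites. Then for all $m$,
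\[
|\cov_{\mu_m}(f,g)-\cov_{\mu^{\sigma(m)}}(f,g)|\le C\|f\|_\infty\|g\|_\infty|A|\Big(N^{-\frac1{d+1}}+\frac{\diam A}{L}\Big).
\]
\end{corollary}

\begin{remark}
The term $\diam A/L$ cannot be omitted. We have $\mu_m(S^2)=m^2N^2$, while $\mu^\sigma(S^2)\ge((m^*)^2-o(1))N^2$ by Griffiths' inequality and Lemma~\ref{l_mag}. Hence for $|m|$ bounded away from $m^*$ from below, the spin-spin correlations of the two ensembles differ by order one at some distance.
\end{remark}

The rate $1/N$ of \cite{CM} is already lost at the critical point.

\begin{theorem}[Failure of the rate $1/N$ at the critical point]\label{t_critical}
Let $d\ge2$ and $\beta=\beta_c$. Then $N\max_{|m|\le1/2}\|\mu_m-\mu^{\sigma(m)}\|_{B_1}\to\infty$ as $L\to\infty$.
\end{theorem}

Our last result concerns real-valued spins on $\Lambda=\{1,\dots,L\}^d$, $d\ge2$, with the Hamiltonian of \cite{KLM},
\[
H(x)=\sum_{i\in\Lambda}\big(\psi_b(x_i)+h_ix_i\big)+\frac12\sum_{i,j\in\Lambda}J_{ij}x_ix_j .
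\]
Here $\psi_b$, $\psi_b'$ and $\psi_b''$ are bounded, and $h\in\mathbb R^\Lambda$ is arbitrary. The matrix $J$ is symmetric, has finite range $R$, and satisfies $J_{ii}=1$ and $\sum_{j\ne i}|J_{ij}|\le1-\kappa$ with $\kappa>0$. We define $\mu^\sigma$, $\mu_m$, $\sigma(m)$ and $\gamma_U^\sigma$ as above, with $e^{-H(x)}dx$ in place of $w$. For $U\subset\Lambda$ put
\[
\lambda_U(x)=\frac1{N-|U|}\sum_{j\notin U}\partial_jH(x).
\]

\begin{theorem}[Unbounded spins without decay of correlations]\label{t_unbounded}
Uniformly in $m\in\mathbb R$, in $h$, and in $U\subset\Lambda$ with $|U|\le N/2$,
\begin{align}
\Big\|\mu_m-\int\gamma_U^{\lambda_U(x)}(\cdot\mid x)\,\mu_m(dx)\Big\|_U&\le C\frac{|U|^2}{N},\label{e_unb1}\\
\Big\|\mu_m-\int\gamma_U^{\sigma(m)}(\cdot\mid x)\,\mu_m(dx)\Big\|_U&\le C\frac{|U|}{\sqrt L}.\label{e_unb2}
\end{align}
\end{theorem}

\section{Auxiliary Lemmas}\label{s_aux}

Until Section~\ref{s_unbounded} we consider the Ising model. We write $P_\sigma(n)=\mu^\sigma(S=n)$.

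\subsection{The empirical field}

In this subsection $\beta$ is arbitrary. For a site $i$ and a configuration $x$ put
\[
c_i(x)=\exp\Big(-\beta x_i\sum_{j\in\partial\{i\}}x_j\Big),\qquad a_\pm(x)=\sum_{i:\,x_i=\pm1}c_i(x),\qquad \lambda(x)=\frac12\log\frac{a_+(x)}{a_-(x)} .
\]
We call $\lambda$ the \emph{empirical field}. It is invariant under translations. The product $w(x)c_i(x)$ does not depend on $x_i$. Summing this identity gives
\begin{equation}\label{e_widom}
\mu^\sigma(a_+)=e^{2\sigma}\mu^\sigma(a_-),\qquad P_0(n+2)\,\mu_{(n+2)/N}(a_+)=P_0(n)\,\mu_{n/N}(a_-).
\end{equation}
Let $N_*$ be the number of minority spins, so that $N_*=N(1-|m|)/2$ under $\mu_m$. We assume that $N_*$ exceeds a large constant. Since $c_i\sim1$, changing $u\le N_*/2$ spins changes $\log a_\pm$ and $\lambda$ by $O(u/N_*)$.

Fix a set $W$ of frozen sites. An \emph{up step} chooses a minus spin outside $W$, with probability proportional to $c_i(x)$, and flips it. A \emph{down step} does the same with a plus spin. Let $K^W_j$ be the Markov kernel of $j$ up steps if $j\ge0$, and of $|j|$ down steps if $j<0$. It changes $S$ by $2j$.

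\begin{lemma}\label{l_transport}
If $|j|,|W|\le N_*/4$, where $N_*$ refers to $x$, then for all $y$,
\[
w(x)K_j^W(x,y)=w(y)K_{-j}^W(y,x)\exp\Big(2j\lambda(x)+O\Big(\frac{|j|(|j|+|W|)}{N_*}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $a^W_\pm$ be the sums $a_\pm$ restricted to sites outside $W$. If $v'$ arises from $v$ by an up step at $i$, then $w(v)c_i(v)=w(v')c_i(v')$. Hence
\[
w(v)K_1^W(v,v')=w(v')K_{-1}^W(v',v)\,\frac{a_+^W(v')}{a_-^W(v)} .
\]
Along a path of $|j|$ steps from $x$, the last quotient equals $\exp(2\lambda(x)+O((|j|+|W|)/N_*))$. For a down step its inverse appears. Multiply along the path and sum over all paths from $x$ to $y$.
\end{proof}

The next lemma locates the empirical field, given a lower bound on the probability of the constraint.

\begin{lemma}\label{l_conc}
For every $K\ge0$ there is a constant $C_K$ with the following property. Let $2\le\Gamma\le N_*/C_K$, and suppose that $P_\sigma(n')\ge e^{-\Gamma}$ for some $n'$ with $|n'-Nm|\le K\sqrt{N_*\Gamma}$. Then
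\[
\mu_m\big(|\lambda-\sigma|>C_K\sqrt{\Gamma/N_*}\big)\le2e^{-\Gamma}.
\]
\end{lemma}

\begin{proof}
Take $W=\emptyset$ in Lemma~\ref{l_transport}, solve for $w(y)K_{-j}^W(y,x)$, and sum over $x$ and $y$ with $S(x)=n$. This gives
\begin{equation}\label{e_shift}
P_\sigma(n+2j)=P_\sigma(n)\,\mu_{n/N}\Big(e^{2j(\sigma-\lambda)+O(j^2/N_*)}\Big).
\end{equation}
Suppose first that $n'=Nm$. The left side is at most $1$. For $j=\pm\lceil\sqrt{N_*\Gamma}\rceil$ we get $\mu_m(e^{2j(\sigma-\lambda)})\le e^{C\Gamma}$, and Markov's inequality gives the claim.

In general, this case shows that $|\lambda-\sigma|\lesssim\sqrt{\Gamma/N_*}$ with probability at least $1/2$ under $\mu_{n'/N}$. Then \eqref{e_shift} with $n=n'$ gives $P_\sigma(Nm)\ge e^{-C'\Gamma}$, where $C'\geq1$ depends on $K$. Apply the first case with $C'\Gamma$.
\end{proof}

For a function $f=f(x_W,t)$ and $U\subset W$, write
\[
(\gamma_U^\lambda f)(x)=\sum_\xi\gamma_U^{\lambda(x)}(\xi\mid x)\,f\big(\xi,x_{W\setminus U},\lambda(x)\big).
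\]

\begin{lemma}[Approximate Gibbs property]\label{l_gibbs}
Let $U\cup\partial U\subset W$ and $|W|^2\le N_*$.
\begin{enumerate}
\item[(a)] If $f\ge0$ depends only on $x_W$, then $\mu_m(\gamma_U^\lambda f)=\mu_m(f)\,e^{O(|W|^2/N_*)}$.
\item[(b)] If $|f|\le1$ and $f$ is $b$-Lipschitz in $t$, then
\[
\mu_m(\gamma^\lambda_Uf)=\mu_m\big(f(x_W,\lambda)\big)+O\Big(\frac{|W|^2+b|W|}{N_*}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We define a Markov kernel $T$ on $\{S=Nm\}$. Starting from $x$, resample the spins in $U$ from $\gamma_U^{\lambda(x)}(\cdot\mid x)$ and call the result $x'$. Put $2j=S(x)-S(x')$, and draw $y$ from $K_j^W(x',\cdot)$. Then $y_W=x'_W$, so $x'$ is determined by $x$ and $y$, and
\[
T(x,y)=\gamma_U^{\lambda(x)}(y_U\mid x)\,K_j^W(x',y).
\]
The steps of $K^W$ do not depend on the spins in $U$, because $\partial U\subset W$. Therefore
\[
T(y,x)=\gamma_U^{\lambda(y)}(x_U\mid y)\,K_{-j}^W(y,x').
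\]
The values $\lambda(x)$, $\lambda(x')$ and $\lambda(y)$ differ by $O(|U|/N_*)$. With $\epsilon=|W|^2/N_*$ we have
\begin{align*}
w(x)\,\gamma_U^{\lambda(x)}(y_U\mid x)&=w(x')\,\gamma_U^{\lambda(x)}(x_U\mid x)\,e^{-2j\lambda(x)},\\
w(x')K_j^W(x',y)&=w(y)K_{-j}^W(y,x')\,e^{2j\lambda(x)+O(\epsilon)},\\
\gamma_U^{\lambda(x)}(x_U\mid x)&=\gamma_U^{\lambda(y)}(x_U\mid y)\,e^{O(\epsilon)}.
\end{align*}
The first line is the definition of $\gamma_U$, the second is Lemma~\ref{l_transport}, and the third uses $x=y$ on $\partial U$. Hence $w(x)T(x,y)=w(y)T(y,x)e^{O(\epsilon)}$. Summing over $x$ gives $(\mu_mT)(y)=\mu_m(y)e^{O(\epsilon)}$. Both claims follow, since $y_W=x'_W$ and $\lambda(y)=\lambda(x)+O(|U|/N_*)$.
\end{proof}

\subsection{The two phases}

In this subsection $\beta>\beta_c$. We use the parameters
\[
\ell=N^{\frac1{d+1}},\qquad r=\lceil(\log N)^2\rceil,\qquad\eta=N^{-2},\qquad\theta=m^*/8 .
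\]
Note that $N/\ell=\ell^d$ and $N/\ell^2=\ell^{d-1}$. Moreover, $L/\ell$ and $\ell^d/L^{d-1}$ are positive powers of $N$, so they exceed every power of $r$. An \emph{$\ell$-cube} is a cube of side $\lfloor\ell\rfloor$.

We use the FKG, Griffiths and GHS inequalities, for which we refer to \cite{FV,GHS}. If $\nu'$ stochastically dominates $\nu$, a monotone coupling gives
\begin{equation}\label{e_mono}
\|\nu-\nu'\|_A\le\frac12\sum_{i\in A}\big(\nu'(x_i)-\nu(x_i)\big).
\end{equation}
Put
\[
M_i(x)=\gamma^0_{B_r(i)}(x_i\mid x),\qquad m^+_\rho=\gamma^0_{B_\rho}(x_0\mid+),\qquad\mm^+(\sigma)=\gamma^\sigma_{B_r}(x_0\mid+).
\]
A site $i$ has \emph{type} $\pm$ in $x$ if $|M_i(x)\mp m^*|\le\eta$. The type depends only on the spins in $\partial B_r(i)$. The following proposition is proved in Section~\ref{s_coarse}.

\begin{proposition}\label{p_coarse}
\begin{enumerate}
\item[(a)] $0\le m_\rho^+-m^*\le Ce^{-c\rho}$.
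\item[(b)] Let $t\ge1$. With $\mu^0$-probability at least $1-Ce^{-t}$ there is a function $s:\T\to\{-1,1\}$ with $|\partial s|\le Ct$, such that all but $Cr^dt$ sites $i$ have type $s_i$.
\end{enumerate}
\end{proposition}

We will use two standard isoperimetric inequalities (see \cite{BL}). On the torus, one of the two values of $s$ is taken at no more than $C|\partial s|^{d/(d-1)}$ sites. In a cube $Q$ of side $u$, a set $D\subset Q$ with $|D|\le\frac34|Q|$ is joined to $Q\setminus D$ by at least $c|D|/u$ edges.

\begin{lemma}\label{l_mag}
\begin{enumerate}
\item[(a)] If $i$ has type $+$ in $x$, then for all $t\in\mathbb R$,
\[
\gamma^t_{B_r(i)}(x_i\mid x)\ge m^*-\eta-C|t|-Cr^{2d}t^2.
\]
\item[(b)] On $(0,\infty)$ the functions $\mm\le\mm^+$ are concave, and
\[
\mm^+(\sigma)\le m^*+\eta+C\sigma,\qquad(\mm^+)'(\sigma)\lesssim1-\mm(\sigma),\qquad\mm'(\sigma)\lesssim(1+\sigma^{-1})(1-\mm(\sigma)).
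\]
\item[(c)] $\mu^0(S^2)\ge(Nm^*)^2-CNr^{d+1}$, and $\mm(\sigma)\ge m^*-C(r^{d+1}+\sigma^{-1})/N$ for $\sigma>0$.
\item[(d)] $\mm^+(\sigma)-\mm(\sigma)\le C/\ell$ for $\sigma\ge1/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i=0$ and $\gamma=\gamma^0_{B_r}(\cdot\mid x)$. For $j\in B_r$ at distance $\rho+1$ from $0$, put $Y=m_\rho^+-\gamma^0_{B_\rho}(x_0\mid\cdot)$. Then $Y\ge0$ and
\[
|\cov_\gamma(x_0,x_j)|=|\cov_\gamma(Y,x_j)|\le2\gamma(Y)=2(m^+_\rho-M_0(x))\le Ce^{-c\rho}+2\eta .
\]
Summing over $j$ shows that the derivative in $t$ at $t=0$ is bounded by $C$. The second derivative is $O(r^{2d})$ for all $t$.

(b) Concavity is the GHS inequality. The argument for (a) applies to the plus boundary condition and gives $(\mm^+)'\le C$. Concavity also gives $\mm'(\sigma)\le1/\sigma$. It remains to treat the derivatives for $\sigma>1$. The one-site conditional laws show that $1-\mm(\sigma)\sim1-\mm^+(\sigma)\sim e^{-2\sigma}$. By concavity, both derivatives at $\sigma$ are at most $1-\mm(\sigma-1)\lesssim1-\mm(\sigma)$.

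(c) Use Proposition~\ref{p_coarse} with $t=2\log N$ and isoperimetry on the torus. With probability at least $1-CN^{-2}$ we get $|\sum_iM_i|\ge Nm^*-Cr^{d+1}$. If $i$ and $j$ are at distance at least $2r+2$, then $\mu^0(x_ix_j)=\mu^0(M_iM_j)$. This proves the first bound. The second follows from
\[
N^2\mm(\sigma)^2=\mu^\sigma(S^2)-N\mm'(\sigma)\ge\mu^0(S^2)-N/\sigma,
\]
where we used Griffiths' inequality.

(d) One passes from $\mm$ to $\mm^+$ by raising the field outside $B_r$ to $+\infty$. By the GHS inequality, $\mm^+-\mm$ is therefore nonincreasing on $[0,\infty)$. At $\sigma=1/\ell$ it is at most $C/\ell$ by (b) and (c).
\end{proof}

The next lemma bounds the cost of the constraint in the coexistence region.

\begin{lemma}\label{l_cost}
There are a constant $C_0$ and an admissible $n_*$ with $|n_*-Nm^*|\le C_0\ell^d$ and $P_0(n_*)\ge1/(4N+4)$. For all admissible $n\in[0,n_*]$,
\[
P_0(n)\ge N^{-4}\exp\big(-C(n_*-n)^{\frac{d-1}d}\big).
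\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l_mag}(b),
\[
\log\mu^0(e^{S/\ell})=N\int_0^{1/\ell}\mm(t)\,dt\le\ell^dm^*+C\ell^{d-1}.
\]
Hence $|S|/N\le m^*+C_1/\ell$ outside an event of probability $2e^{-\ell^{d-1}}$, for a suitable $C_1$. The variable $(m^*+C_1/\ell)^2-S^2/N^2$ is nonnegative outside that event, and its mean is at most $C/\ell$ by Lemma~\ref{l_mag}(c). Markov's inequality and symmetry give $\mu^0(|S-Nm^*|\le C_0\ell^d)\ge1/4$. This yields $n_*$.

Let $S(x)=n_*$ and $0\le n<n_*$. Put $u=\min\{L,\lceil C(n_*-n)^{1/d}\rceil\}$. By averaging over translations, some cube $Q$ of side $u$ has $S_Q(x)\ge(n_*-n)/2$. Flip the spins of $Q$ one at a time in lexicographic order. The total spin moves in steps of $\pm2$ and ends at or below $n$, so it hits $n$. At that moment the flipped set has $O(u^{d-1})$ boundary edges, so $w$ has changed by a factor $e^{O(u^{d-1})}$. Each configuration is obtained from at most $N(N+1)$ configurations $x$.
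\end{proof}

We call $x$ \emph{$\Gamma$-regular} if there is a function $s:\T\to\{-1,1\}$ such that
\begin{enumerate}
\item[(R1)] $|\partial s|\le C\Gamma$, and all but $Cr^d\Gamma$ sites $i$ have type $s_i$;
\item[(R2)] $|S_Q(x)-m^*\sum_{i\in Q}s_i|\le\theta|Q|$ for $Q=\T$ and for every $\ell$-cube $Q$.
\end{enumerate}

\begin{lemma}\label{l_regular}
Let $r\le\Gamma\lesssim L^{d-1}$, and let $\nu$ be a probability measure with $\nu\le e^\Gamma\mu^0$. Then $x$ is $\Gamma$-regular with $\nu$-probability at least $1-Ce^{-\Gamma}$.
\end{lemma}

\begin{proof}
Proposition~\ref{p_coarse} with $t=2\Gamma$ gives (R1). Since $r^d\Gamma=o(\ell^d)$, it suffices for (R2) to show that $|\sum_{i\in Q}(x_i-M_i)|\le\theta|Q|/2$. Split $\T$ into $O(r^d)$ classes of sites with mutual distance at least $2r+2$. Under $\mu^0$, the variables $x_i-M_i$ in one class are independent and centered, given the spins outside their boxes $B_r(i)$. By the inequalities of H\"older and Hoeffding, the bound fails for a given $Q$ with $\mu^0$-probability at most $2\exp(-c\ell^d/r^d)$. This is smaller than $e^{-3\Gamma}$, and there are $N+1$ sets $Q$.
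\end{proof}

\section{Proof of Theorem~\ref{t_upper}, Theorem~\ref{t_lower} and Theorem~\ref{t_critical}}\label{s_proofs}

\subsection{Proof of Theorem~\ref{t_upper}}

The core estimate is the following proposition, which is proved in Section~\ref{s_field}.

\begin{proposition}\label{p_field}
Let $\beta>\beta_c$. There is a constant $K\ge1$ such that for $0\le m\le m^*-K/\ell$ we have $P_0(Nm)\ge e^{-CL^{d-1}}$ and
\[
\mu_m(|\lambda|)\le\frac C\ell,\qquad\mu_m(\lambda^2)\le\frac{C}{\ell\sqrt L}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_upper}]
By symmetry let $m\ge0$. We may assume that $\diam A\le L/10$, since otherwise \eqref{e_main} is trivial. Write $\sigma=\sigma(m)$ and $U=\bigcup_{i\in A}B_r(i)$. All sets $W$ below have $O(r^d|A|)$ sites, so that $|W|^2/N\le1/\ell$. Let $\nu$ be one of the two ensembles. Put $\tau=\lambda$ if $\nu=\mu_m$, and $\tau=\sigma$ if $\nu=\mu^\sigma$. For the gce, the conclusions of Lemma~\ref{l_gibbs} hold with $\tau$ in place of $\lambda$ and without error.

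\medskip
\emph{Case 1: $m>m^*-K/\ell$.} If $N_*<\ell^d$, then under both ensembles all spins in $A$ are plus with probability at least $1-|A|/\ell$. So let $N_*\ge\ell^d$.

Put $\sigma'=\max\{\sigma,1/\ell\}$ and $\Gamma=\ell^{d-1}$. We have
\[
m\le\mm(\sigma')\le\mm^+(\sigma')\le m+C/\ell .
\]
This follows from Lemma~\ref{l_mag}(d) if $\sigma\ge1/\ell$, and from Lemma~\ref{l_mag}(b) otherwise. Either $\mm(\sigma')=m$, or $\sigma<1/\ell$ and $N_*\sim N$. In both cases the mean of $S$ under $\mu^{\sigma'}$ is within $C\sqrt{N_*\Gamma}$ of $Nm$. Its variance is $N\mm'(\sigma')\lesssim N_*\ell\le N_*\Gamma$. By Chebyshev's inequality, some $n'$ with $|n'-Nm|\lesssim\sqrt{N_*\Gamma}$ has $P_{\sigma'}(n')\ge1/(2N+2)\ge e^{-\Gamma}$. Lemma~\ref{l_conc} now shows that
\[
\tau\le\sigma^+:=\sigma'+C\sqrt{\Gamma/N_*}
\]
outside an event of probability $2e^{-\Gamma}$. By Lemma~\ref{l_mag}(b),
\[
\mm^+(\sigma^+)\le\mm^+(\sigma')+C\frac{N_*}N\sqrt{\Gamma/N_*}\le m+\frac C\ell .
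\]
Thus $\pi=\gamma_U^{\sigma^+}(\cdot\mid+)$ satisfies $\pi(x_i)\le m+C/\ell$ for $i\in A$.

Let $\tilde\nu=\int\gamma_U^\tau(\cdot\mid x)\,\nu(dx)$. Apply Lemma~\ref{l_gibbs}(a), with $W=U\cup\partial U$, to the events $\{x_i=-1\}$ and to the configurations on $A$ that contain a minus spin. Since $\nu(x_i=-1)=N_*/N$, we obtain
\[
\tilde\nu(x_i)\ge m-C|W|^2/N,\qquad\|\nu-\tilde\nu\|_A\le C|A||W|^2/N .
\]
On $\{\tau\le\sigma^+\}$ the measure $\gamma^\tau_U(\cdot\mid x)$ is dominated by $\pi$. Averaging \eqref{e_mono} over $x$ gives $\|\tilde\nu-\pi\|_A\lesssim|A|/\ell$. Both ensembles are therefore within $C|A|/\ell$ of $\pi$, which proves \eqref{e_main}. If $m\le m^*$, then \eqref{e_mono} also gives $\|\pi-\mu^+\|_A\lesssim|A|/\ell$, and $1-p\lesssim1/\ell$. This proves the second claim.

\medskip
\emph{Case 2: $m\le m^*-K/\ell$.} Here $N_*\sim N$. Lemma~\ref{l_mag}(c) gives $0\le\sigma\lesssim\ell/N$, and hence $\mu^\sigma\le e^{C\ell}\mu^0$. Together with Proposition~\ref{p_field}, both ensembles satisfy
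\begin{equation}\label{e_both}
\nu\le e^{CL^{d-1}}\mu^0,\qquad\nu\big(|\tau|+r^{2d}\tau^2\big)\lesssim1/\ell .
\end{equation}
We apply Lemma~\ref{l_regular} with $\Gamma=CL^{d-1}$. For $z\in\T$, at most $d|z||\partial s|$ sites $i$ have $s_i\ne s_{i+z}$. Since $\nu$ is translation invariant, (R1) gives
\begin{equation}\label{e_types}
\nu(i\text{ and }j\text{ do not have a common type})\lesssim\frac{|i-j|+r^d}L
\end{equation}
for all $i,j$, including $i=j$.

Choose a site $o$ with $B_{r+1}(o)\cap U=\emptyset$ at distance $O(r+\diam A)$ from $A$. Let $E_\pm$ be the event that $o$ has type $\pm$. It does not depend on the spins in $U$. Put
\[
W=U\cup\partial U\cup\partial B_r(o),\qquad\Delta=\frac1\ell+\frac{\diam A}L .
\]
Both $\gamma_U^\tau(\cdot\mid x)$ and $\mu^+$ are dominated on $U$ by $\gamma_U^{|\tau|}(\cdot\mid+)$. The one-site means of the latter on $A$ are at most $m^*+\eta+C|\tau|$. By \eqref{e_mono},
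\begin{equation}\label{e_tv}
\|\gamma_U^\tau(\cdot\mid x)-\mu^+\|_A\le\sum_{i\in A}\Big(\eta+C|\tau|+\tfrac12\big(m^*-\gamma_U^\tau(x_i\mid x)\big)\Big).
\end{equation}
For $i\in A$, apply Lemma~\ref{l_gibbs}(b) to $1_{E_+}x_i$, once with $U$ and once with $B_r(i)$. This gives
\[
\nu\big(1_{E_+}(m^*-\gamma_U^\tau(x_i\mid x))\big)=\nu\big(1_{E_+}(m^*-\gamma_{B_r(i)}^\tau(x_i\mid x))\big)+O(1/\ell)\le C\Delta .
\]
In the last step we used Lemma~\ref{l_mag}(a) and \eqref{e_both} when $i$ has type $+$, and \eqref{e_types} when it does not. Hence the integral of \eqref{e_tv} over $E_+$ is at most $C|A|\Delta$. The same argument applies to $E_-$ and $\mu^-$. By \eqref{e_types}, $\nu(E_+)+\nu(E_-)=1-O(1/\ell)$. One more use of Lemma~\ref{l_gibbs} yields, for every $F:\{-1,1\}^A\to[0,1]$,
\begin{equation}\label{e_mixture}
\nu(F)=\nu(E_+)\mu^+(F)+\nu(E_-)\mu^-(F)+O(|A|\Delta).
\end{equation}
The numbers $\nu(E_\pm)$ do not depend on the choice of $o$. Taking $A=\{0\}$ in \eqref{e_mixture} gives $m=m^*(\nu(E_+)-\nu(E_-))+O(1/\ell)$, that is, $\nu(E_+)=p+O(1/\ell)$. So both ensembles are within $C|A|\Delta$ of $p\mu^++(1-p)\mu^-$.
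\end{proof}

\subsection{Proof of Theorem~\ref{t_lower}}

Let $n_1$ be the largest admissible integer below $Nm^*-(C_0+1)\ell^d$, and let $m_1=n_1/N$. Then $n_1<n_*$ and $m_1\le m^*-1/\ell$. We claim that there is a constant $\varepsilon>0$ with
\begin{equation}\label{e_rare}
P_0(n_1)\le e^{-\varepsilon\ell^{d-1}} .
\end{equation}
Suppose that \eqref{e_rare} fails for some $\varepsilon\in(0,1)$, and put $\Gamma=\varepsilon\ell^{d-1}$. By Lemma~\ref{l_conc} and Lemma~\ref{l_regular}, outside an event of $\mu_{m_1}$-probability $Ce^{-\Gamma}$, the configuration is $\Gamma$-regular and $|\lambda|\le C\sqrt\varepsilon/\ell$. The constants do not depend on $\varepsilon$. By isoperimetry, one value of $s$ is taken at no more than $C\Gamma^{d/(d-1)}\le C\varepsilon\ell^d$ sites. This value is $-1$, by (R2) for $Q=\T$ and $n_1>0$. So the origin fails to have type $+$ with probability at most $(C\varepsilon+o(1))/\ell$. Lemma~\ref{l_gibbs} and Lemma~\ref{l_mag}(a) give
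\[
m_1=\mu_{m_1}\big(\gamma^\lambda_{B_r}(x_0\mid x)\big)+O(r^{2d}/N)\ge m^*-\frac{C\sqrt\varepsilon+o(1)}\ell .
\]
For small $\varepsilon$ this is a contradiction, which proves \eqref{e_rare}.

Put $G(n)=P_0(n)\mu_{n/N}(a_+)$. By \eqref{e_widom},
\begin{equation}\label{e_G}
\frac{G(n+2)}{G(n)}=\frac{\mu_{n/N}(a_-)}{\mu_{n/N}(a_+)} .
\end{equation}
By \eqref{e_rare} and Lemma~\ref{l_cost}, $G(n_*)/G(n_1)\ge\exp(\varepsilon\ell^{d-1}/2)$. There are $O(\ell^d)$ admissible integers between $n_1$ and $n_*$. For one of them, say $Nm$, the quotient \eqref{e_G} is at least $e^{c/\ell}$.

The bounded function $f(x)=x_0c_0(x)$ depends only on the spins in $B_1$, and its translates sum to $a_+-a_-$. Hence $\mu_m(f)\le-c/\ell$. On the other hand $\sigma(m)\ge0$, so \eqref{e_widom} gives $\mu^{\sigma(m)}(f)\ge0$. \qed

\subsection{Proof of Theorem~\ref{t_critical}}

Suppose that along a sequence of volumes $\|\mu_m-\mu^{\sigma(m)}\|_{B_1}\le K/N$ for all $|m|\le1/2$. In this proof constants may depend on $K$. We show that $\mu^0(S^2)\lesssim N$. This is impossible, because the susceptibility is infinite at $\beta_c$ \cite{Si}, and by Griffiths' inequality the correlations on $\T$ dominate those in any fixed box with free boundary condition.

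Put $\Phi(n)=N\int_0^{n/N}\sigma(u)\,du$. This function is even and convex. Its slope is at most $1$ on $[0,N/2]$, because $\mm(\sigma)\ge\tanh\sigma$ for $\sigma\geq0$. By the assumption and \eqref{e_widom}, the quotient \eqref{e_G} equals $\exp(-2\sigma(n/N)+O(1/N))$. Let $n_0\in\{0,1\}$ be admissible. Multiplying the quotients gives
\begin{equation}\label{e_logconcave}
P_0(n)\sim P_0(n_0)e^{-\Phi(n)}\qquad\text{for admissible }|n|\le N/2 .
\end{equation}
The spontaneous magnetization vanishes at $\beta_c$ \cite{Ya,ADS}. By comparison with a fixed large box with plus boundary condition, there is a $\sigma_1>0$, independent of $N$, with $m_1:=\mm(\sigma_1)\le1/4$. We have $Z^{\sigma_1}/Z^0=\exp(\sigma_1Nm_1-\Phi(Nm_1))$ and $\Phi'(Nm_1)=\sigma_1$. By convexity and \eqref{e_logconcave}, $P_{\sigma_1}(n)\lesssim P_0(n_0)$ for $|n|\le N/2$. The GHS inequality gives $\var_{\mu^{\sigma_1}}(S)\le N/\sigma_1$. Chebyshev's inequality now yields $P_0(n_0)\gtrsim N^{-1/2}$.

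Define $b\ge1$ by $\Phi(b)=1$. It is at most $N/2$, because $\Phi(N/2)\ge\sigma_1N/4$. Summing \eqref{e_logconcave} over $|n|\le b$ gives $bP_0(n_0)\lesssim1$, and hence $b\lesssim\sqrt N$. By convexity, $\Phi(n)\ge|n|/b$ for $|n|\ge b$. Therefore
\[
\mu^0\big(S^2\,1_{|S|\le N/2}\big)\lesssim P_0(n_0)b^3\lesssim N .
\]
Finally $\mu^0(|S|>N/2)\le2e^{-\sigma_1N/2}Z^{\sigma_1}/Z^0\le2e^{-\sigma_1N/4}$. \qed

\section{Proof of Proposition~\ref{p_field}}\label{s_field}

Let $K\ge\max\{1,C_0\}$, to be fixed in Step 2. The constants before that point do not depend on $K$. Put $k=N(m^*-m)\ge K\ell^d$. Then $0\le n_*-Nm\le2k$, and Lemma~\ref{l_cost} gives
\[
P_0(Nm)\ge e^{-\Gamma},\qquad\Gamma=Ck^{\frac{d-1}d},\qquad\ell^{d-1}\le\Gamma\lesssim L^{d-1}.
\]
We call an event \emph{negligible} if its $\mu_m$-probability is $O(Ne^{-\ell^{d-1}})$. Since $N_*\sim N$, the field $\lambda$ is bounded by a constant. By Lemma~\ref{l_conc} and Lemma~\ref{l_regular}, outside a negligible event $x$ is $\Gamma$-regular and
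\begin{equation}\label{e_apriori}
|\lambda|\lesssim L^{-1/2}.
\end{equation}
An $\ell$-cube $Q$ is \emph{negative} if $S_Q\le-\theta|Q|$, and \emph{positive} if $S_Q\ge\theta|Q|$.

\medskip
\emph{Step 1: a large field excludes cubes of the opposite sign.} We show that for a suitable constant $K_1$ the events
\begin{equation}\label{e_excluded}
\{\lambda\ge K_1/\ell,\text{ some cube is negative}\},\qquad\{\lambda\le-K_1/\ell,\text{ some cube is positive}\}
\end{equation}
are negligible. The two cases are symmetric, and we treat the first.

Fix $Q$. Let $S(x)=Nm$, $\lambda(x)\ge K_1/\ell$ and $j:=-S_Q(x)\ge\theta|Q|$. Let $x'$ be $x$ with all spins in $Q$ flipped. Then
\[
S(x')=Nm+2j,\qquad w(x)\le e^{C\ell^{d-1}}w(x'),\qquad\lambda(x')\ge(K_1-C)/\ell .
\]
We restore the total spin by $j$ down steps outside $Q$. Since $j(j+|Q|)/N\lesssim\ell^{d-1}$, Lemma~\ref{l_transport} gives
\[
w(x')=\sum_yw(x')K^Q_{-j}(x',y)\le\exp\big(C\ell^{d-1}-\theta K_1\ell^{d-1}\big)\sum_yw(y)K^Q_j(y,x').
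\]
Every $y$ that contributes has $S(y)=Nm$ and $S_Q(y)=j$. So $y$ determines $j$, and $\sum_{x'}K_j^Q(y,x')\le1$. The map $x\mapsto x'$ is injective. Summing over $x$ shows that
\[
\mu_m(\lambda\ge K_1/\ell,\ Q\text{ negative})\le\exp\big((C-\theta K_1)\ell^{d-1}\big).
\]
Choose $K_1$ large and sum over the $N$ cubes.

\medskip
\emph{Step 2: without such cubes, one phase fills almost the whole torus.} Let $x$ be $\Gamma$-regular with no negative cube. By (R2), $s=-1$ on at most three quarters of each $\ell$-cube. Apply the isoperimetric inequality in each $\ell$-cube and sum over all of them. This gives $|\{s=-1\}|\lesssim\ell\Gamma$. By (R1), the number of sites that do not have type $+$ is at most
\begin{equation}\label{e_few}
C\ell\Gamma=C\ell k^{\frac{d-1}d}\le CK^{-1/d}k\le k/8,
\end{equation}
where the last inequality fixes $K$.

In the same way, a $\Gamma$-regular configuration with no positive cube has $|\{s=1\}|\lesssim\ell\Gamma=o(N)$. Then (R2) gives $S<0$, which contradicts $m\ge0$. By Step 1, the event $\{\lambda\le-K_1/\ell\}$ is therefore negligible. Moreover, \eqref{e_few} holds on $\{\lambda\ge K_1/\ell\}$ outside a negligible event.

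\medskip
\emph{Step 3: a plus phase in a positive field cannot carry the deficit.} Let $\chi:\mathbb R\to[0,1]$ vanish on $(-\infty,K_1/\ell]$, equal $1$ on $[(K_1+1)/\ell,\infty)$, and be linear in between. It is $\ell$-Lipschitz. Write $\chi$ also for $\chi(\lambda)$. By translation invariance and Lemma~\ref{l_gibbs}(b),
\[
m\,\mu_m(\chi)=\mu_m(\chi x_0)\ge\mu_m\big(\chi\,\gamma^\lambda_{B_r}(x_0\mid x)\big)-C\frac{\ell r^{2d}}N .
\]
Where $\chi>0$ the field is positive, so $\gamma^\lambda_{B_r}(x_0\mid x)\ge M_0(x)$. Using translation invariance again, and then \eqref{e_few}, we get
\[
m\,\mu_m(\chi)\ge\mu_m\Big(\chi\,\frac1N\sum_iM_i\Big)-C\frac{\ell r^{2d}}N\ge\Big(m^*-\eta-\frac k{4N}\Big)\mu_m(\chi)-C\frac{\ell r^{2d}}N .
\]
Since $m=m^*-k/N$ and $k\ge\ell^d\ge\ell^2$, it follows that $\mu_m(\chi)\lesssim r^{2d}/\ell$. With \eqref{e_apriori} and Step 2,
\[
\mu_m(|\lambda|)\le\frac{K_1+1}\ell+C\frac{r^{2d}}{\ell\sqrt L}\lesssim\frac1\ell .
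\]
The bound on $\mu_m(\lambda^2)$ follows from this and \eqref{e_apriori}. \qed

\section{Proof of Proposition~\ref{p_coarse}}\label{s_coarse}

We use the FK representation with edge parameter $1-e^{-2\beta}$ and cluster weight $2$; see \cite{Gr}. Let $\phi_B^\xi$ be the FK measure in the box $B$ with boundary condition $\xi$. The infinite-volume measure $\phi$ is unique \cite{Bo06}, and $\phi(0\leftrightarrow\infty)=m^*$.

The next two definitions refer to the clusters of an edge configuration $\omega$ restricted to a box $B$ of radius $\rho$. Put $\delta=4^{-d}m^*/2$.
\begin{itemize}
\item $B$ is \emph{good} if some cluster touches all faces, and all other clusters have diameter less than $\rho/2$.
\item $B$ is \emph{dense} if some cluster touches all faces and has at least $m^*|B|/2$ sites, and all other clusters have fewer than $\delta|B|$ sites. We call the first one the \emph{main cluster}.
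\end{itemize}
We use the following published estimates. For $\beta>\beta_c$, all $\rho\ge1$ and all $\xi$,
\begin{align}
\phi^\xi_{B_{2\rho}}(B_\rho\text{ is not good})&\le Ce^{-c\rho},\label{e_F1}\\
\phi^\xi_{B_{2\rho}}(B_\rho\text{ is not dense})&\le Ce^{-c\rho^{d-1}},\label{e_F2}\\
|\phi^\xi_{B_{2\rho}}(E)-\phi(E)|&\le Ce^{-c\rho}\quad\text{for all events $E$ in }B_\rho.\label{e_F3}
\end{align}
For $d\ge3$, \eqref{e_F1} and \eqref{e_F2} are contained in \cite[Theorems 3.1 and 1.2]{Pi}, whose hypotheses hold for all $\beta>\beta_c$ by \cite{Bo05,Bo06}. Estimate \eqref{e_F3} is the mixing property of \cite[Theorem 1.3 and Corollary 1.4]{DGR}; general $\xi$ reduce to the free and wired ones by monotone coupling. For $d=2$, see \cite{CoMe} for \eqref{e_F1} and \eqref{e_F2}, and \cite{Al} for \eqref{e_F3}. These require exponential decay in the dual model, which holds by \cite{ABF}.

\medskip
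\emph{Proof of (a).} If $0$ is connected to distance $u$ and all boxes $B_v$ with $v\ge u$ are good, then $0$ lies in the crossing cluster of each of them. So \eqref{e_F1} gives
\begin{equation}\label{e_finite}
\phi(0\text{ is connected to distance }u,\ 0\not\leftrightarrow\infty)\le Ce^{-cu}.
\end{equation}
The number $m_\rho^+$ is the probability that $0$ is connected to the wired boundary of $B_\rho$. It is at least $m^*$. By \eqref{e_F3} and \eqref{e_finite} with $u=\lfloor\rho/2\rfloor$, it is at most $m^*+Ce^{-c\rho}$.

\medskip
\emph{Proof of (b).} Sample $\omega$ from the FK measure on $\T$, and attach independent uniform signs $\varepsilon_i$ to the sites. Give each cluster the sign of its first site in a fixed order. The resulting configuration $x$ has law $\mu^0$. Put $\rho=2r+2$.

Partition $\T$ into rectangular cells with sides between $\rho/2$ and $\rho$, and choose a site $z$ in each cell. On that cell, let $s$ be the spin of a largest cluster of $\omega$ restricted to $B_\rho(z)$. The cell is \emph{bad} unless both $B_\rho(z)$ and $B_{4\rho}(z)$ are dense. By the choice of $\delta$, if the cell is not bad, then
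\begin{equation}\label{e_absorb}
\text{the main cluster of any dense box }B_\rho(z')\subset B_{4\rho}(z)\text{ has the spin }s_z .
\end{equation}
In particular, $s$ agrees on adjacent cells that are not bad. Hence $|\partial s|$ is at most $Cr^{d-1}$ times the number of bad cells.

For a site $i$, define two configurations $\hat x^\pm$ on $B_\rho(i)$. Clusters that touch the boundary of this box get the sign $\pm$, and the other clusters keep their signs. These configurations depend only on $(\omega,\varepsilon)$ in $B_\rho(i)$. Call $i$ \emph{sound} if $B_\rho(i)$ is good and dense, $i$ has type $+$ in $\hat x^+$, and $i$ has type $-$ in $\hat x^-$.

Suppose that $i$ is sound and its cell is not bad. Since $B_\rho(i)$ is good, only its main cluster can join $B_{r+1}(i)$ to its boundary. That cluster has spin $s_i$ by \eqref{e_absorb}. So $x=\hat x^{s_i}$ on $B_{r+1}(i)$, and $i$ has type $s_i$ in $x$.

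We next bound the probability that a site is not sound. By (a), the variable $m_r^+-M_0$ is nonnegative and has mean at most $Ce^{-cr}$ under $\mu^+$. By Markov's inequality, $0$ fails to have type $+$ with $\mu^+$-probability at most $Ce^{-cr}/\eta$. The measure $\mu^+$ arises from $\phi$ by giving the infinite cluster the sign $+$. By \eqref{e_F3} and \eqref{e_finite}, the law of $\hat x^+$ on $B_{r+1}$ is within $Ce^{-cr}$ of $\mu^+$, for every boundary condition on $B_{2\rho}$. The same holds for $\hat x^-$ and $\mu^-$. Recall that $r\ge(\log N)^2$. Given all variables outside $B_{8\rho}(i)$, the site $i$ therefore fails to be sound with probability at most $N^{-1}e^{-cr}$. By \eqref{e_F2}, given all variables outside $B_{8\rho}(z)$, the cell of $z$ is bad with probability at most $N^{-1}e^{-cr^{d-1}}$.

Split the cells into $O(1)$ families, and the sites into $O(r^d)$ families, so that the boxes of radius $8\rho$ within each family are disjoint. Condition successively and take a union bound. A given family contains at least $u$ bad cells with probability at most $e^{-cr^{d-1}u}$. A given family contains at least $u$ sites that are not sound with probability at most $e^{-cru}$. Take $u=\lceil t/(cr^{d-1})\rceil$ in the first bound and $u=\lceil t\rceil$ in the second. With probability at least $1-Ce^{-t}$, there are at most $Ct/r^{d-1}$ bad cells and at most $Cr^dt$ sites that are not sound. This proves (b). \qed

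\section{Proof of Theorem~\ref{t_unbounded}}\label{s_unbounded}

Here a uniform shift of the spins outside $U$ takes the place of the kernels $K_j^W$. We use that $J\ge\kappa$ as a quadratic form, and that the Hessian of $H$ has bounded absolute row sums. Put $N'=N-|U|$.

\medskip
\emph{Proof of \eqref{e_unb1}.} Fix $x$ with $S(x)=Nm$. For $\xi\in\mathbb R^U$ put $t(\xi)=\sum_{i\in U}(\xi_i-x_i)$ and
\[
V_1(\xi)=H\Big(\xi,\ x_{U^c}-\frac{t(\xi)}{N'}\mathbf 1\Big),\qquad V_0(\xi)=H(\xi,x_{U^c})-\lambda_U(x)\,t(\xi).
\]
For $u\in[0,1]$ let $\nu_u$ be the probability measure with density proportional to $\exp(-uV_1-(1-u)V_0)$. Then $\nu_0=\gamma_U^{\lambda_U(x)}(\cdot\mid x)$. The arguments of $H$ in $V_1$ form an affine subspace through $x$, and these subspaces partition $\{S=Nm\}$. The measure $\nu_1$ is the conditional law of the spins in $U$ under $\mu_m$, given the subspace. It therefore suffices to bound the $\mu_m$-average of $\|\nu_1-\nu_0\|_U$.

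Taylor's formula gives
\[
|V_1(\xi)-V_0(\xi)|\lesssim\frac1N\Big(\sum_{i\in U}|\xi_i-x_i|\Big)^2\le\frac{|U|}N|\xi-x_U|^2 .
\]
In particular $\nabla V_0(x_U)=\nabla V_1(x_U)=:g$. Each of $V_0$ and $V_1$ is the sum of a quadratic function with Hessian at least $\kappa$ and a function with bounded partial derivatives. Integration by parts gives
\[
|U|=\nu_u\big((\xi-x_U)\cdot\nabla(uV_1+(1-u)V_0)\big)\ge\kappa\,\nu_u(|\xi-x_U|^2)-\big(|g|+C|U|^{1/2}\big)\nu_u(|\xi-x_U|).
\]
Hence $\nu_u(|\xi-x_U|^2)\lesssim|U|+|g|^2$. Differentiating $\nu_u$ in $u$, we obtain
\[
\|\nu_1-\nu_0\|_U\lesssim\int_0^1\nu_u(|V_1-V_0|)\,du\lesssim\frac{|U|}N\big(|U|+|g|^2\big).
\]
On each subspace $\nu_1(|\nabla V_1|^2)=\nu_1(\Delta V_1)\lesssim|U|$. So $\mu_m(|g|^2)\lesssim|U|$, and \eqref{e_unb1} follows.

\medskip
\emph{Proof of \eqref{e_unb2}.} The same integration by parts, centered at a minimizer of the potential, shows that $S_U$ has variance $O(|U|^2)$ under $\gamma_U^t(\cdot\mid x)$, for all $t$ and $x$. Hence
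\[
\|\gamma_U^t(\cdot\mid x)-\gamma_U^{t'}(\cdot\mid x)\|_U\lesssim|U||t-t'| .
\]
We may assume that $|U|\le\sqrt L$, so that $|U|^2/N\le|U|/\sqrt L$. With $\sigma=\sigma(m)$, it remains to show that
\begin{equation}\label{e_unbfield}
\mu_m(|\lambda_U-\sigma|)\lesssim L^{-1/2}.
\end{equation}

Let $q$ be the density of $S$ under $\mu^\sigma$. It is bounded, because the conditional density of one spin given the others is bounded. Shifting all spins outside $U$ by $t/N'$ gives, for all real $n$ and $t$,
\[
q(n+t)=q(n)\,\mu_{n/N}\Big(e^{t(\sigma-\lambda_U)+O(t^2/N)}\Big).
\]
Suppose that $q(n)\ge e^{-\Gamma}$ with $\Gamma\ge1$. Taking $t=\pm\sqrt{N\Gamma}$ and using Jensen's inequality gives $\mu_{n/N}(|\lambda_U-\sigma|)\lesssim\sqrt{\Gamma/N}$. Then Jensen's inequality also gives $q(n+t)\ge e^{-C\Gamma}$ for $|t|\le\sqrt{N\Gamma}$. Thus \eqref{e_unbfield} follows once we find an $n$ with
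\begin{equation}\label{e_density}
|n-Nm|\lesssim\sqrt{\log N},\qquad q(n)\ge e^{-CL^{d-1}} .
\end{equation}

Run the Langevin dynamics for $\mu^\sigma$ and for the Gaussian measure with $\psi_b=0$, using the same noise. By diagonal dominance, $e^{-tJ}$ has norm at most $e^{-\kappa t}$ on $\ell^\infty$. So a sample of $\mu^\sigma$ can be coupled to a Gaussian vector with covariance $J^{-1}$ in such a way that all coordinates differ by at most $\|\psi_b'\|_\infty/\kappa$. Let $X$ and $Y$ be independent samples of $\mu^\sigma$. It follows that for every $D\subset\Lambda$,
\begin{equation}\label{e_gauss}
\sum_{i\in D}(X_i-Y_i)^2\le C(|D|+\log N)
\end{equation}
with probability at least $1-N^{-10}$. The variable $S(X)$ has mean $Nm$ and variance $O(N^2)$. By Cantelli's inequality, the following event has probability at least $cN^{-4}$: we have $S(X)\ge Nm-1$ and $S(Y)\le Nm+1$, and \eqref{e_gauss} holds for all single sites and for all slabs $\{i:|i_1-a|\le R\}$.

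On this event, exchange the coordinates of $X$ and $Y$ one at a time in lexicographic order. For some initial segment $I$, the first configuration has total spin within $C\sqrt{\log N}$ of $Nm$. The exchange on $I$ preserves Lebesgue measure. It changes the logarithm of the density of $(X,Y)$ by
\[
\sum_{i\in I,\ j\notin I}J_{ij}(X_i-Y_i)(X_j-Y_j)=O(L^{d-1}),
\]
because all pairs that contribute lie in one slab. There are $N+1$ choices of $I$. Hence
\[
\mu^\sigma\big(|S-Nm|\le C\sqrt{\log N}\big)\ge cN^{-5}e^{-CL^{d-1}},
\]
which gives \eqref{e_density} since $d\ge2$. \qed

\end{document}
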